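\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gs}{G_{2(2)}^*}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[A normal form for torsion-free $G_{2(2)}^*$-structures]
{A normal form for torsion-free $G_{2(2)}^*$-structures with definite
center on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 53C10. Secondary 53C29, 53C30, 53C50, 17B30}

\begin{abstract}
We give a short proof of a theorem of Fino and Luj\'an: exactly one
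indecomposable nilpotent Lie algebra carries a torsion-free
$\Gs$-structure with definite center, and it carries a $3$-parameter
family of such structures with holonomy $\Gs$. The proof uses no
classification of nilpotent Lie algebras and can be checked by hand.
It also shows that all torsion-free $\Gs$-structures with definite
center on this Lie algebra have full holonomy.
\end{abstract}

\maketitle

\section{Introduction}

The split form $\Gs\subset SO(4,3)$ of $G_2$ is one of the exceptional
entries in Berger's list \cite{Berger}, and it was first realized as a
holonomy group by Bryant \cite{Bryant}. Unlike the compact form, it is
also the holonomy group of a homogeneous metric. This was shown by Fino
and Luj\'an \cite{FL}, who found a $3$-parameter family of invariant
metrics with holonomy $\Gs$ on a compact nilmanifold. Its Lie algebra
$\f g_1$ is given by
\begin{equation}\label{g1}
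\begin{gathered}
de^1=de^2=de^3=0,\quad de^4=e^{12},\quad de^5=e^{23},\quad de^6=-e^{13},\\
de^7=2(e^{26}-e^{34}-e^{16}+e^{25}).
\end{gathered}
\end{equation}
They also proved that no other indecomposable $7$-dimensional nilpotent
Lie algebra has a torsion-free $\Gs$-structure whose metric is definite
on the center. Left-invariant structures with smaller holonomy are
studied in \cite{BFK,FK,Freibert}.

The proof in \cite{FL}, which is the only one we know of, starts from
Gong's list \cite{Gong} of $140$ Lie algebras and $9$ one-parameter
families. The case-by-case calculations of Conti and Fern\'andez
\cite{CF} leave nine candidates, and a polynomial system is solved on
each of them. The holonomy is then found by listing fourteen independent
components of the curvature and its covariant derivative.

In this paper we derive the Lie algebra directly from the torsion-free
condition. We show that every structure in question has a complex
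orthonormal coframe, adapted to the $3$-form, in which
$$
dy^a=0,\qquad dx^a=-\lambda_a\,y^b\wedge y^c,\qquad
d\eta=\sum\lambda_a\,x^a\wedge y^a .
$$
Here $(a,b,c)$ runs over the cyclic permutations of $(1,2,3)$, and the
$\lambda_a$ are the three cube roots of a non-zero number. Uniqueness,
existence and holonomy are all read off from these equations (Theorem
\ref{main}). We obtain in addition that the holonomy is always full, and
we find the isomorphism classes; both points were left open in
\cite{FL}.

As in \cite{CF,FL}, we begin by dividing by a central vector, a
construction that comes from Apostolov and Salamon \cite{AS}. The
quotient has a symplectic form $\omega$ and a curvature form $F$, and the
exactness of $\omega\wedge F$ is one of the obstructions of \cite{CF}. We
pair this exact form with closed forms, in the spirit of Benson and
Gordon \cite{BG}, to study the endomorphism $S=\omega^{-1}F$ (the
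recursion operator of the pair, cf.\ \cite{BK}). It turns out that $S^3$
is a scalar and that $S$ has a central eigenvector. A second reduction
along this vector, similar to the two-torus reduction in \cite{AS},
leaves a problem of linear algebra in dimension four.

\section{Preliminaries}

We refer to \cite{Bryant,Kath,SV} for the standard facts on $G_2$
recalled in this section.

A $\Gs$-structure on a real $7$-dimensional Lie algebra $\f g$ is a
$3$-form which in some basis reads
$$\varphi=-e^{127}-e^{347}+e^{567}-e^{135}+e^{146}+e^{236}+e^{245}.$$
Its stabilizer $\Gs$ is connected and $14$-dimensional, and it preserves
an inner product $g$ of signature $(4,3)$ determined by $\varphi$. The
structure is \emph{torsion-free} if $d\varphi=0$ and $d{*\varphi}=0$. This
is equivalent to $\nabla\varphi=0$, so that the holonomy of the
left-invariant metric $g$ is then contained in $\Gs$.

We shall often use two elementary properties of a nilpotent Lie algebra.
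Exact forms of top degree vanish, by unimodularity; and
$d\iota_z=-\iota_zd$ for every central vector $z$.

\subsection{Adapted complex frames}

Working over $\C$ allows us to treat spacelike and timelike vectors
together. We extend $\varphi$ and $g$ complex multilinearly to
$\f g_\C$. Throughout, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$,
and $\sum$ without indices is the sum over the three such permutations.
Given a coframe $(x^a,y^a,\eta)$ of $\f g_\C$, with dual frame
$(X_a,Y_a,\xi)$, we put
\begin{gather*}
\omega_a=x^a\wedge y^a,\qquad \omega=\sum\omega_a,\\
\psi_+=x^{123}-\sum x^a\wedge y^{bc},\qquad
\psi_-=\sum y^a\wedge x^{bc}-y^{123}.
\end{gather*}
In terms of $p^a=x^a+\ii y^a$ and $q^a=x^a-\ii y^a$,
$$\omega_a=\tfrac{\ii}{2}\,p^a\wedge q^a,\qquad
\psi_++\ii\psi_-=p^{123},\qquad \psi_+-\ii\psi_-=q^{123}.$$
The frame is \emph{adapted} if it is orthonormal and
\begin{equation}\label{phi}
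\varphi=\omega\wedge\eta+\psi_+ .
\end{equation}
In that case $*\varphi=\pm(\frac12\omega^2+\psi_-\wedge\eta)$.

The group $G_2(\C)$ is transitive on the vectors $\xi$ with
$g(\xi,\xi)=1$, so each of them is the last vector of an adapted frame.
The stabilizer of $\xi$ is $SL(3,\C)$, acting on the $p^a$ by the standard
representation and on the $q^a$ by its dual. Hence the stabilizer of an
orthonormal pair is $SL(2,\C)$. The inner product of $2$-forms restricts
on $\f{sl}(3,\C)$, and so on $\f{sl}(2,\C)$, to a non-zero multiple of the
trace form.

The complex $3$-form \eqref{phi} has just two real types, compact and
split, distinguished by the signature. So if $\varphi$ is real and is
given by \eqref{phi} in a complex coframe whose sum of squares is real
and indefinite, then $\varphi$ is a $\Gs$-structure and the coframe is
adapted.

\section{Torsion-free $\Gs$-structures with definite center}

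Let $\f g$ be an indecomposable $7$-dimensional nilpotent Lie algebra, and
let $\varphi$ be a torsion-free $\Gs$-structure on $\f g$ with definite
center. Choose an adapted frame in which $\xi$ is a complex multiple of a
real central vector. The quotient $\f h=\f g_\C/\C\xi$ is a nilpotent Lie
algebra, which we identify with $\xi^\perp$ as a vector space. The forms
$\omega$, $\psi_\pm$ and $F=d\eta$ descend to $\f h$, and $F$ is closed.
Separating the terms with and without $\eta$, the torsion-free condition
becomes
\begin{equation}\label{reduced}
d\omega=0,\qquad d\psi_-=0,\qquad d\psi_+=-\omega\wedge F,\qquad
F\wedge\psi_-=0 .
\end{equation}
The last equation says that
$F=\frac{\ii}{2}\sum_{j,k}s_{jk}\,p^j\wedge q^k$ for a $3\times3$ matrix
$s$. We define $S\in\mathrm{End}(\f h)$ by
$$\iota_{Sv}\omega=\iota_vF .$$
It is block diagonal, with blocks $s^T$ and $s$.

Since $\omega\wedge F$ is exact, its product with every closed $2$-form on
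$\f h$ is zero. In particular $\omega^2\wedge F=\omega\wedge F^2=0$. As
$(t\omega-F)^3=\det(t-s)\,\omega^3$, it follows that
\begin{equation}\label{charpoly}
\det(t-s)=t^3-\det s,\qquad\text{that is,}\qquad \tr s=\tr s^2=0 .
\end{equation}
Contracting $\omega^2\wedge F=0$ with $v\in\f h$ we also get
\begin{equation}\label{key}
\iota_{Sv}(\omega^3)=-6\,\iota_v\omega\wedge\omega\wedge F .
\end{equation}

Let $Z$ be the center of $\f h$, let $D=[\f h,\f h]$, and let $U$ be the
$\omega$-orthogonal of $D$. Thus $u\in U$ if and only if $\iota_u\omega$
is closed.

\begin{proposition}\label{basic}
The following hold.
\begin{enumerate}
\item[(a)] The center of $\f g$ is one-dimensional, and $S$ is injective
on $Z$.
\item[(b)] $Z+SZ\subset U$ and $SU\subset D$.
\item[(c)] If $0\ne z\in Z$, then $\iota_zp^{123}\neq0$ and
$\iota_zq^{123}\ne0$. Hence $(\iota_z\psi_-)^2\ne0$.
\end{enumerate}
\end{proposition}

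\begin{proof}
(a) Suppose that the center of $\f g$ contains a plane $\Pi$. Every
non-zero $z\in\Pi$ is non-null, so \eqref{charpoly} applies with $\xi$
proportional to $z$. It shows that $dz^\flat$ is a null element of
$\f g_2(\C)\subset\bigwedge^2\f g_\C^*$. Moreover $dz^\flat$ annihilates
$\Pi$, so it lies in the corresponding $\f{sl}(2,\C)$. A non-degenerate
$3$-dimensional space has no totally null plane, so $dz^\flat=0$ for some
non-zero $z\in\Pi$. Then $\f g=\R z\oplus z^\perp$ is a sum of ideals,
contrary to indecomposability. Finally, a vector of $Z\cap\ker S$ is
central in $\f g_\C$ and orthogonal to $\xi$, hence zero.

(b) For $z\in Z$ the forms $\iota_z\omega$ and
$\iota_{Sz}\omega=\iota_zF$ are closed. If $u\in U$ and $\gamma$ is a closed
$1$-form, then $\gamma(Su)\,\omega^3=\gamma\wedge\iota_{Su}(\omega^3)$ is
exact by \eqref{key}. So $\gamma(Su)=0$ for all closed $\gamma$, which means
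that $Su\in D$.

(c) Both $p^{123}$ and $q^{123}$ have differential $-\omega\wedge F$. If
$\iota_z$ kills one of them, then $\iota_z(\omega\wedge F)=0$, and so
$\iota_z\omega\wedge\omega\wedge F=\iota_z(\omega^2\wedge F)=0$. By
\eqref{key} this gives $Sz=0$, contradicting (a). Lastly,
$(\iota_z\psi_-)^2=\frac12\,\iota_zp^{123}\wedge\iota_zq^{123}$.
\end{proof}

\begin{lemma}\label{eigenvector}
The center $Z$ of $\f h$ contains an eigenvector of $S$.
\end{lemma}

\begin{proof}
Suppose not, so that no non-zero subspace of $Z$ is $S$-invariant. Then
$\f h$ is not abelian, and we can choose $0\ne z\in Z\cap D$. By
Proposition \ref{basic}(b), the independent vectors $z$ and $Sz$ lie in
$U\cap D$, the radical of $\omega|_D$. Write $C^2=D$ and
$C^{k+1}=[\f h,C^k]$.

If $\dim D\le3$, then $\omega|_D=0$. Hence $D\subset U$ and
$SD\subset D\subset U$. For $v\in D$ the forms $\iota_v\omega$ and
$\iota_vF$ are therefore closed, so $\ad_v$ preserves $\omega$ and $F$ and
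commutes with $S$. It follows that all the $C^k$ are $S$-invariant. This
is impossible, because the last non-zero one lies in $Z$.

As $\f h$ needs at least two generators, we are left with $\dim D=4$ and
$U=\spn\{z,Sz\}$. Since $Z+SZ\subset U$ and $Z$ is not $S$-invariant,
\begin{equation}\label{bad}
Z=\C z,\qquad \iota_z\omega \text{ and } \iota_zF
\text{ span the closed $1$-forms of }\f h .
\end{equation}
Take generators $e_1,e_2$ of $\f h$ and put $e_3=[e_1,e_2]$. Then
$\dim C^3=3$, the quotient $C^3/C^4$ is spanned by $[e_1,e_3]$ and
$[e_2,e_3]$, and
\begin{equation}\label{jacobi}
[e_1,[e_2,e_3]]=[e_2,[e_1,e_3]] .
\end{equation}

\emph{Case $\dim C^3/C^4=1$.} We may assume that $[e_2,e_3]\in C^4$. Put
$e_4=[e_1,e_3]$ and $e_5=[e_1,e_4]$. By \eqref{jacobi},
$[e_2,e_4]\in C^5$, so $e_5$ spans $C^4/C^5$ and $C^5=Z$. Write
$[e_j,e_5]=m_jz$ for $j=1,2$. The Jacobi identity gives
$[e_3,e_4]=-m_2z$. For a closed $2$-form $\kappa$, the equations
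$d\kappa(e_1,e_2,e_5)=0$ and $d\kappa(e_1,e_3,e_4)=0$ read
$$\kappa(e_3,e_5)=\kappa(z,m_1e_2-m_2e_1),\qquad
\kappa(e_3,e_5)=\kappa(z,m_2e_1).$$
Thus $\kappa(z,m_1e_2-2m_2e_1)=0$ for $\kappa=\omega$ and $\kappa=F$. By
\eqref{bad}, $m_1=m_2=0$. Then $e_5\in Z$, a contradiction.

\emph{Case $\dim C^3/C^4=2$.} Now $C^4=Z$. The $Z$-valued bilinear form
$[v,[w,e_3]]$ on $\spn\{e_1,e_2\}$ is symmetric by \eqref{jacobi}. It is
non-degenerate, since $[w,e_3]$ is central for $w$ in its kernel. Choosing
$e_1,e_2$ null for this form, we obtain a basis of $\f h^*$ with
$$de^1=de^2=0,\quad de^3=e^{12},\quad de^4=e^{13},\quad de^5=e^{23},\quad
de^6=e^{15}+e^{24},$$
where $z$ is proportional to the vector dual to $e^6$. Give
$e^1,\dots,e^6$ the weights $1,1,2,3,3,4$, so that $d$ preserves weight. On
$2$-forms of weight $5$ and $3$-forms of weight $8$ we have
\begin{gather*}
de^{34}=-de^{16}=e^{124},\qquad de^{26}=de^{35}=e^{125},\qquad
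de^{146}=de^{256}=0,\\
de^{156}=e^{1245}-e^{1236},\qquad de^{246}=e^{1245}+e^{1236},\qquad
de^{345}=e^{1245}.
\end{gather*}
The monomials of higher weight, namely $e^{36},e^{45},e^{46},e^{56}$ and
$e^{346},e^{356},e^{456}$, have linearly independent differentials. So by
\eqref{bad} the span of $\omega$ and $F$ contains two forms whose parts of
highest weight are $e^{16}+e^{34}$ and $e^{26}-e^{35}$. Likewise, up to
terms of weight at most $7$, the closed form $\psi_-$ equals
$$\rho=m_1e^{146}+m_2e^{256}+m_3(e^{156}+e^{246}-2e^{345})$$
for some constants $m_j$. Since $\omega\wedge\psi_-=F\wedge\psi_-=0$, the
forms
$$(e^{16}+e^{34})\wedge\rho=3m_3e^{13456}+m_2e^{23456},\qquad
(e^{26}-e^{35})\wedge\rho=m_1e^{13456}+3m_3e^{23456}$$
vanish. Hence $\rho=0$, and $\iota_z\psi_-$ has only terms of weight at most
$3$. It is then a combination of $e^{12},e^{13},e^{23}$ and has square zero,
contradicting Proposition \ref{basic}(c).
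\end{proof}

\begin{proposition}\label{normalform}
There is an adapted coframe of $\f g_\C$ in which
\begin{equation}\label{nf}
dy^a=0,\qquad dx^a=-\lambda_a\,y^{bc},\qquad d\eta=\sum\lambda_a\,\omega_a,
\end{equation}
where $\lambda_1,\lambda_2,\lambda_3$ are the three cube roots of a non-zero
number. Conversely, for any such $\lambda_a$, the equations \eqref{nf}
define a complex nilpotent Lie algebra with center $\C\xi$ on which
\eqref{reduced} holds.
\end{proposition}

\begin{proof}
Let $z\in Z$ be an eigenvector of $S$. Its eigenvalue $\lambda_1$ is non-zero
by Proposition \ref{basic}(a). By \eqref{charpoly} the eigenvalues
$\lambda_a$ of $s$ are the three cube roots of $\lambda_1^3$, so that
\begin{equation}\label{roots}
\sum\lambda_a=\sum\lambda_a^2=0,\qquad \lambda_b\lambda_c=\lambda_a^2 .
\end{equation}
Diagonalizing $s$ by $SL(3,\C)$ we get $F=\sum\lambda_a\omega_a$, and the
eigenspaces of $S$ are the planes $E_a=\spn\{X_a,Y_a\}$. The null lines of
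$E_a$ are given by $p^a=0$ and $q^a=0$. So, by Proposition \ref{basic}(c),
non-zero vectors of $Z\cap E_a$ are non-null. The diagonal torus of
$SL(3,\C)$ preserves $F$ and rotates $E_1$ and $E_2$ independently. We may
thus assume that $z=X_1$.

The form $y^1=\iota_{X_1}\omega$ is closed, so $\f n=\ker y^1/\C X_1$ is a
$4$-dimensional nilpotent Lie algebra, on which $\ad_{Y_1}$ induces a
nilpotent derivation $A$. We identify $\f n$ with $E_2\oplus E_3$. For
$\gamma\in\bigwedge\f n^*$ the differential of $\f h$ is
$$d\gamma=d_{\f n}\gamma+y^1\wedge\gamma',$$
where the prime is the natural action of $A$ on forms. It commutes with
$d_{\f n}$. We use the wedge product as an inner product on the
$6$-dimensional space $\bigwedge^2\f n^*$; the prime is skew for it, since
$\tr A=0$. Consider the following elements of $\bigwedge^2\f n^*$:
\begin{align*}
\sigma&=\iota_{X_1}\psi_-=x^2\wedge y^3+y^2\wedge x^3,\\
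\tau&=\iota_{X_1}\psi_+=x^{23}-y^{23},\\
\mu&=F-\lambda_1\omega
 =(\lambda_2-\lambda_1)\,\omega_2+(\lambda_3-\lambda_1)\,\omega_3,\\
\nu&=F+\lambda_1\omega-2\lambda_1\omega_1
 =-\lambda_3\,\omega_2-\lambda_2\,\omega_3 .
\end{align*}
They are non-null and, by \eqref{roots}, pairwise orthogonal. From
\eqref{reduced},
$$d\sigma=d\mu=0,\qquad d\tau=\iota_{X_1}(\omega\wedge F)=y^1\wedge\nu,\qquad
d\nu=-2\lambda_1\,y^1\wedge dx^1 .$$
Since $\psi_-=x^1\wedge\sigma+y^1\wedge\tau$ is closed, we also have
$dx^1\wedge\sigma=0$. Contracting with $Y_1$ and using that $\sigma$ is
non-degenerate on $\f n$, we get $\iota_{Y_1}dx^1=0$, so
$dx^1\in\bigwedge^2\f n^*$. Therefore
\begin{equation}\label{primes}
\sigma'=\mu'=0,\qquad \tau'=\nu,\qquad \tau''=-2\lambda_1\,dx^1,
\end{equation}
and the five forms $\sigma,\mu,\nu,\tau,\tau''$ are $d_{\f n}$-closed.

Choose $m\ne0$ with $\sigma^2+m^2\mu^2=0$. The two forms $\sigma\pm m\mu$
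have square zero and non-zero product, so their kernels are complementary
planes in $\f n$. The nilpotent map $A$ preserves both planes, hence
$A^2=0$. Thus $A$ has rank at most $2$, and
$\tau''=2\tau(A\,\cdot,A\,\cdot)$ is null. By \eqref{primes} and skewness,
$\tau''$ is orthogonal to $\sigma,\mu,\nu$, whereas
$\tau''\wedge\tau=-\nu^2\neq0$. It follows that the five closed forms span
a non-degenerate hyperplane of $\bigwedge^2\f n^*$. An exact $2$-form on
$\f n$ is orthogonal to this hyperplane and to itself, so it is zero. Hence
$\f n$ is abelian.

Since $\tau''\ne0$, the map $A$ has rank $2$ and
$\im A=\ker A=\ker\tau''$. The brackets of $\f h$ are now
$$[Y_1,v]=Av,\qquad [v,w]=\frac{\tau''(v,w)}{2\lambda_1}\,X_1
\qquad(v,w\in\f n).$$
So $D=\C X_1\oplus\im A$ is $3$-dimensional and central. As
$D\subset Z\subset U$ and $\dim U=3$, these three spaces coincide. Thus $Z$ is
Lagrangian, and it is $S$-invariant by Proposition \ref{basic}(b).
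Consequently it meets each of the symplectic planes $E_a$ in a line. Using
the torus again we arrange that $X_2\in Z$. Then
$\iota_{X_3}\omega=y^3=\iota_{X_2}\iota_{X_1}\psi_-$ is closed, so
$X_3\in U=Z$.

We have shown that $Z=D=\spn\{X_1,X_2,X_3\}$. Hence the $y^a$ are closed and
each $dx^a$ is a combination of $y^{12},y^{23},y^{31}$. Therefore
$$d\psi_+=\sum dx^a\wedge x^{bc},\qquad
\omega\wedge F=\sum\lambda_a\,y^{bc}\wedge x^{bc},$$
and $d\psi_+=-\omega\wedge F$ is equivalent to $dx^a=-\lambda_ay^{bc}$.

Conversely, \eqref{nf} and \eqref{roots} give
$d(d\eta)=-\sum\lambda_a^2\,y^{123}=0$ and
$d\omega=-\sum\lambda_a\,y^{123}=0$. Each term of $\psi_-$ is closed,
$\omega_a\wedge\psi_-=0$, and $d\psi_+$ has just been computed. Nilpotency
and the center are evident from \eqref{nf}.
\end{proof}

We can now prove the theorem of Fino and Luj\'an. Its last assertion is
proved in \cite{FL} for one particular $3$-parameter family.

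\begin{theorem}\label{main}
An indecomposable $7$-dimensional nilpotent Lie algebra has a torsion-free
$\Gs$-structure with definite center if and only if it is isomorphic to
$\f g_1$. For each sign of the center, $\f g_1$ carries a $3$-parameter
family of such structures. Every such structure has holonomy equal to
$\Gs$.
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Let $\f g$ have such a structure. By \eqref{nf}, the
quotient of $\f g$ by its center is free $2$-step nilpotent on three
generators, and $[\f g,\f g]$ is abelian. So $\f g^*$ has a real basis
$(u^a,\theta^a,\chi)$ with
$$du^a=0,\qquad d\theta^a=u^{bc},\qquad
d\chi=\sum_{j,k}N_{jk}\,u^j\wedge\theta^k,$$
the terms $u^{bc}$ in $d\chi$ having been removed by adding a combination of
the $\theta^a$ to $\chi$. Between two such bases, real or complex, $u$ changes
by a matrix $B$, $\theta$ changes by $(\det B)(B^T)^{-1}$ modulo $u$, and
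$\chi$ is rescaled modulo $u$ and $\theta$. So $N$ changes by conjugation and
a non-zero factor, and every such change of $N$ occurs.

The complex basis $(y^a,-x^a/\lambda_a,\eta)$ gives
$N=\mathrm{diag}(\lambda_1^2,\lambda_2^2,\lambda_3^2)$. Hence the real matrix
$N$ has characteristic polynomial $t^3-\det N$ with $\det N\ne0$. After
rescaling $\chi$ this polynomial is $t^3+1$. Its roots are simple, so it
determines $N$ up to real conjugation, and thus $\f g$ up to isomorphism. For
$\f g_1$, the basis $(e^1,e^2,e^3,e^5,e^6,e^4,\frac12e^7)$ gives
$$N=\begin{pmatrix}0&-1&0\\1&1&0\\0&0&-1\end{pmatrix},\qquad
\det(t-N)=t^3+1 .$$
Therefore $\f g\cong\f g_1$.

\smallskip
\emph{Existence.} Take the complex Lie algebra \eqref{nf} with
$\lambda_a=\zeta^{a-1}$, where $\zeta=e^{2\pi\ii/3}$. For $\delta=\pm1$,
define an antilinear involution of its dual by
\begin{equation}\label{conj}
\overline{x^1}=-x^1,\quad \overline{x^2}=x^3,\quad
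\overline{y^1}=-\delta y^1,\quad \overline{y^2}=\delta y^3,\quad
\overline{\eta}=\delta\eta .
\end{equation}
The forms $y^{bc}$ transform like the $x^a$, while
$\overline{\omega_1}=\delta\omega_1$ and $\overline{\omega_2}=\delta\omega_3$.
So the involution commutes with $d$ and fixes the $3$-form \eqref{phi}. The sum
of the squares of the coframe is real, and it is indefinite because
$(x^2)^2+(x^3)^2$ is. We obtain a real nilpotent Lie algebra with a
torsion-free $\Gs$-structure, whose center is a line of sign $\delta$. Being
nilpotent with one-dimensional center, this Lie algebra is indecomposable, so
it is $\f g_1$.

For $(r,t)\in\R^*\times\C^*$ put $(t_1,t_2,t_3)=(|rt|^{-2},t,\bar t\,)$. The
coframe $\bigl(x^a/(rt_a),\,t_ay^a,\,\eta\bigr)$ again satisfies \eqref{conj}.
Since $t_1t_2t_3=r^{-2}$, it satisfies \eqref{nf} with $r\lambda_a$ in place
of $\lambda_a$. Hence
$$\varphi_{r,t}=\frac1r\,\bigl(\omega\wedge\eta+x^{123}\bigr)
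-\frac1{r^3}\sum t_a^{-2}\,x^a\wedge y^{bc}$$
is a torsion-free $\Gs$-structure on $\f g_1$ with center of sign $\delta$.
Its metric
$$\eta^2+\sum\bigl((rt_a)^{-2}(x^a)^2+t_a^2\,(y^a)^2\bigr)$$
determines $r$ and $t$ up to sign, so the family depends on three real
parameters.

\smallskip
\emph{Holonomy.} Consider any structure as in the statement, in a frame
satisfying \eqref{nf}. The non-zero brackets are $[Y_b,Y_c]=\lambda_aX_a$ and
$[Y_a,X_a]=\lambda_a\xi$. Write $u\wedge v$ for the endomorphism
$w\mapsto g(u,w)v-g(v,w)u$, and put
\begin{align*}
T&=\sum\lambda_a\,X_a\wedge Y_a, &
Q_a&=\lambda_a\,X_a\wedge\xi+\lambda_b\,X_b\wedge Y_c+\lambda_c\,Y_b\wedge X_c,\\
P_a&=\xi\wedge Y_a-Y_b\wedge Y_c, &
M_a&=X_b\wedge X_c+Y_b\wedge Y_c .
\end{align*}
The Koszul formula gives
$$2\nabla_\xi=T,\qquad 2\nabla_{X_a}=\lambda_aP_a,\qquad 2\nabla_{Y_a}=Q_a .$$
From \eqref{roots} and the rule $[K,u\wedge v]=Ku\wedge v+u\wedge Kv$ for skew
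$K$, we find
$$[P_b,P_c]=-2P_a,\qquad [T,P_a]=Q_a,\qquad
[T,Q_a]=-\lambda_a^2\,(P_a+2M_a).$$
Since $R(u,v)=[\nabla_u,\nabla_v]$ whenever $[u,v]=0$, these commutators are
non-zero multiples of the curvature operators $R(X_b,X_c)$, $R(\xi,X_a)$ and
$R(\xi,Y_a)$. So the complexified holonomy algebra contains $P_a$, $Q_a$ and
$M_a$. It therefore contains the elements
$$[M_a,Q_a]=(\lambda_b-\lambda_c)(X_c\wedge Y_c-X_b\wedge Y_b),$$
which span a plane containing $T$, and then also the elements
$$[M_a,T]=(\lambda_b-\lambda_c)(X_b\wedge Y_c+X_c\wedge Y_b).$$
The $M_a$, $[M_a,Q_a]$ and $[M_a,T]$ span a space of dimension $3+2+3=8$ which
annihilates $\xi$, whereas the six vectors $P_a\xi=Y_a$ and
$Q_a\xi=-\lambda_aX_a$ are independent. The holonomy algebra thus has dimension
at least $14$. As the holonomy group lies in the connected $14$-dimensional
group $\Gs$, the two are equal.
\end{proof}

The constants in \eqref{g1} are rational, so by Malcev's criterion
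\cite{Malcev} the simply connected group $G$ of $\f g_1$ contains a cocompact
lattice $\Gamma$. All the structures above descend to the compact nilmanifold
$\Gamma\backslash G$, where their holonomy is again $\Gs$.

\begin{remark}
As in \cite{FL}, the three parameters count distinct structures on $\f g_1$,
not isomorphism classes. The normal form gives the classes as well. Take any
structure as in Theorem \ref{main}, with center of sign $\delta$. Then
$\bar\xi=\delta\xi$, and $S$ commutes with complex conjugation, since it does
not depend on the sign of $\xi$. After a signed permutation in $SL(3,\C)$ we
have $\lambda_a=r\zeta^{a-1}$ with $r\in\R^*$. Conjugation preserves $Z$ and
$E_1$ and exchanges $E_2$ with $E_3$. Changing the sign of the frame on
$E_1\oplus E_3$ if necessary, we get $\overline{X_2}=X_3$. Now
$\varphi(X_1,X_2,X_3)=1$ and $y^a=\varphi(\xi,X_a,\cdot)$ give the rest of
\eqref{conj}. So the structure is isomorphic to $\varphi_{r,t}$ for every $t$.
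The sign $\delta$ and the real eigenvalue $r$ of $S$ are therefore a complete
set of invariants.
\end{remark}

\end{document}
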